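\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\P{{\bf P}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\cO{{\cal O}}
\def\cN{{\cal N}}
\def\cE{{\cal E}}
\def\reg{{\rm reg}\,}
\def\Aut{{\rm Aut}}
\def\v{\vskip .1in}

\begin{document}

\begin{center}
{\Large\bf THE RIEMANN-ROCH PROBLEM\\[4pt] AND POLYNOMIAL SPACE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $C$ be a smooth projective curve and $D$ a divisor on $C$, both given by equations with rational coefficients. We prove that the computation of $h^0(C,D)$ is complete for polynomial space. The lower bound holds when all the equations have degree at most three. It also holds for curves in $\P^3$ if the equations are given by circuits. B\"urgisser and Lotz \cite{BL} proved such a lower bound for arbitrary coherent sheaves, and showed that the Hilbert polynomial of a smooth variety reduces to a counting problem. Our result shows that smoothness brings no such simplification for an individual cohomology group. We deduce that membership in the theta divisor is PSPACE-complete, and that the dimension of the automorphism group of a smooth projective surface is PSPACE-hard to compute.
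\end{abstract}

\section{Introduction}

Let $C\subset\P^N$ be a smooth connected curve of genus $g$, and let $D$ be a divisor on $C$. The Riemann-Roch formula
\begin{equation}\label{RR}
h^0(C,D)-h^1(C,D)\ =\ \deg D+1-g
\end{equation}
expresses the Euler characteristic of $D$ by intersection numbers. The Riemann-Roch problem asks for the single term $h^0(C,D)$. For plane models there are algorithms whose running time is polynomial in the degrees of the curve and of the divisors involved \cite{HI,He}. But these degrees can be exponential in the size of a system of equations. We are interested in the complexity of the problem as a function of that size.

\v
Bach \cite{Ba} showed that the cohomology of coherent sheaves on projective space is $\#$P-hard. B\"urgisser and Lotz \cite{BL} raised this to PSPACE-hardness, even for the Euler characteristic. Their proof goes through arbitrary homogeneous ideals and does not produce smooth varieties. In the same paper they showed that smoothness makes a real difference: the Hilbert polynomial of a smooth equidimensional variety reduces in polynomial time to counting the solutions of a polynomial system. By the work of Andrews, Garg and Schost \cite{AGS}, it can therefore be computed within the counting hierarchy ${\rm CH}\subseteq{\rm PSPACE}$ (see \cite{AGOS} for further geometric problems in CH).

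\v
These results leave open whether an individual cohomology group of a line bundle on a smooth variety is as easy as a Hilbert polynomial or as hard as the cohomology of a general sheaf. We show that it is already as hard as polynomial space on curves.

\v
To state the theorem, we write FPSPACE for the class of functions from binary words to non-negative integers which are computable in polynomial space and whose values have polynomially many digits. An {\it instance} of the Riemann-Roch problem consists of
\begin{itemize}
\item forms over $\Q$ which cut out, as a scheme, a smooth geometrically connected curve $C\subset\P^N$;
\item a divisor $D=\sum_j a_jD_j$, where the integers $a_j$ are written in binary and each $D_j$ is a finite subscheme of $C$ cut out by further forms over $\Q$.
\end{itemize}
The forms are given by arithmetic circuits (see \S 2). In particular they may be given by their coefficients.

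\begin{theorem}\label{main}
The Riemann-Roch problem is complete for polynomial space. More precisely:
\begin{enumerate}
\item There is a polynomial space algorithm which computes $h^0(C,D)$ for every instance $(C,D)$.
\item Let $f\in{\rm FPSPACE}$. From a word $w$ one can compute, in polynomial time, an instance $(C_w,D_w)$ such that
\begin{equation}
\deg D_w\ =\ g(C_w)-1,\qquad h^0(C_w,D_w)\ =\ f(w).
\end{equation}
The curve $C_w$ is a smooth complete intersection of cubics. All the forms in the instance have degree at most three and are given by their coefficients.
\end{enumerate}
\end{theorem}

{\it Remark 1.} The first part follows by standard methods from known bounds for the Castelnuovo-Mumford regularity. Scheiblechner \cite{S12} used such bounds in the same way for the de Rham cohomology of smooth varieties. The new statement is the second part.

\v
{\it Remark 2.} The algorithm is not asked to check that $C$ is smooth and connected. The reductions in this paper are deterministic, and every instance which they produce has these properties.

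\v
{\it Remark 3.} The proof realizes a system of linear equations as an interpolation problem on a curve through a large finite grid. A precedent is the theorem of Pellikaan, Shen and van Wee \cite{PSW} that every linear code can be obtained by evaluating a Riemann-Roch space at points of a curve. Here the system has exponential size, while the curve and the divisor must have short descriptions. Configuration graphs of machines were used in \cite{S07} to prove the hardness of connectedness for singular varieties, and in \cite{GKP} for determinants of exponentially large matrices.

\v
When $\deg D=g-1$, the complex $R\Gamma(C,\cO(D))$ is represented by a square matrix. Its determinant is the canonical element of the inverse of the determinant of cohomology \cite{KM}, and it vanishes exactly when the class of $D$ lies on the theta divisor. Applying Theorem \ref{main} to functions with values in $\{0,1\}$, we obtain:

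\begin{corollary}\label{theta}
It is PSPACE-complete to decide whether a divisor of degree $g-1$ on a smooth curve lies on the theta divisor.
\end{corollary}

In particular, this question cannot be decided in the counting hierarchy unless ${\rm CH}={\rm PSPACE}$.

\v
The curves of Theorem \ref{main} lie in projective spaces of growing dimension. If we allow equations of large degree, the ambient space can be fixed.

\begin{theorem}\label{space}
Let $f\in{\rm FPSPACE}$. From a word $w$ one can compute, in polynomial time, an instance $(C,Z)$ given by circuits, in which $C$ lies on a smooth quadric in $\P^3$, the divisor $Z$ is non-zero, effective and reduced, and $\dim|Z|=f(w)$.
\end{theorem}

As an application, we obtain hard invariants of smooth varieties whose definition involves no auxiliary divisor.

\begin{corollary}\label{aut}
Let $f\in{\rm FPSPACE}$. From a word $w$ one can compute, in polynomial time, circuits which cut out a smooth connected surface $X\subset\P^{47}$ as a scheme, with
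\begin{equation}
\dim\Aut(X)\ =\ h^0(X,T_X)\ =\ f(w)+2 .
\end{equation}
Thus $h^0(X,T_X)$ is PSPACE-hard to compute for smooth projective surfaces. The same is true of $h^1(X,T_X)$.
\end{corollary}

{\it Remark 4.} We do not determine the complexity of the Betti numbers, the Hodge numbers or the plurigenera of smooth varieties. Our constructions give no lower bound for them.

\section{Review of circuits and polynomial space}

An {\it arithmetic circuit} is a sequence of additions and multiplications which starts from variables and rational constants. When a circuit is used to give a form, we require that each addition combine forms of the same degree. The same convention applies to multihomogeneous forms. A power $x^d$ has a circuit of size $O(\log d)$. Hence a circuit can be homogenized in polynomial time, by inserting powers of the homogenizing variables at the additions.

\v
Equations on a product of two projective spaces can be converted to equations for the Segre image. Indeed, let $T_{ij}=x_iy_j$ and let $F(x,y)$ have bidegree $(a,b)$. Then
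\begin{equation}\label{segre}
F\big((T_{il})_i,(T_{kj})_j\big)\ =\ y_l^a\,x_k^b\,F(x,y).
\end{equation}
As $k,l$ vary, these forms generate the same ideal sheaf as $F$ on the Segre variety, which is itself cut out by the $2\times2$ minors of $(T_{ij})$.

\v
We shall need two descriptions of FPSPACE. If $\Phi$ is a partially defined map from a finite set to itself, we call a point {\it terminal} if $\Phi$ is not defined there. A {\it cycle} of $\Phi$ is a periodic orbit. Every trajectory either ends at a terminal point or enters a cycle. The first description is the standard device of attaching a clock to a machine.

\begin{lemma}\label{clock}
Let $f\in{\rm FPSPACE}$. From a word $w$ one can compute, in polynomial time, a Boolean circuit for a partially defined map $\Phi$ from $\{0,1\}^m$ to itself which has exactly $f(w)$ cycles and at least one terminal point. On input $a$, the circuit outputs a bit which says whether $a$ is terminal, and $m$ bits which equal $\Phi(a)$ if it is not.
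\end{lemma}

{\it Proof.} Choose $l$, polynomial in $|w|$, with $f(w)\le 2^l$. There is a deterministic machine which, given $w$ and an integer $0\le y<2^l$, halts in polynomial space and accepts exactly when $y<f(w)$. Encode its configurations by strings $c\in\{0,1\}^s$, where $s\ge1$ is polynomial in $|w|$. Let $c_y$ be the initial configuration, which we may assume is not accepting. Let $T$ be the transition map, extended so as to fix halting configurations and invalid strings.

\v
Consider the triples $(y,c,j)$ with $0\le j<2^s$. We call $j$ the clock. Set
$$
\Phi(y,c,j)\ =\ \left\{
\begin{array}{ll}
(y,Tc,j+1)& \hbox{if } j<2^s-1,\\
(y,c_y,0)& \hbox{if } j=2^s-1 \hbox{ and $c$ is accepting.}
\end{array}\right.
$$
The remaining triples are terminal. A circuit for $\Phi$ can be written down in polynomial time. The coordinate $y$ is constant along a cycle, and a cycle must pass through $(y,c_y,0)$. The machine halts within $2^s-1$ steps, so this point is periodic exactly when $y<f(w)$. This proves the lemma.

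\v
In the second description only one bit changes at each step. Let $\Sigma=\{-1,1\}^n$. We say that a partially defined map $\sigma$ from $\Sigma$ to itself is a {\it walk} if, for every non-terminal $a$, the points $a$ and $\sigma(a)$ differ in exactly one coordinate, and $\sigma(a)$ is not mapped back to $a$. A subset of $\Sigma$ is {\it elementary} if it is presented by a list of conditions, each of which involves at most three coordinates.

\begin{lemma}\label{walk}
Let $f\in{\rm FPSPACE}$. For each word $w$ there is a walk $\sigma$ on a cube $\Sigma$ with exactly $f(w)$ cycles, which can be described in polynomial time as follows. The cube is partitioned into elementary subsets. For each subset, either all its points are terminal, or there is an index $i$ such that the $i$-th coordinate has a given constant value on the subset and is the one changed by $\sigma$.
\end{lemma}

{\it Proof.} We write bits as $0,1$, and identify them with $-1,1$ at the end. Take the circuit of Lemma \ref{clock}, with gates of fan-in at most two. Number its gates $1,\dots,k$ so that each comes after those which feed into it. We may assume that all the outputs are gates.

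\v
A point of the cube is a triple $(a,b,p)\in\{0,1\}^m\times\{0,1\}^k\times\{0,1\}^2$. Here $a$ holds the inputs, $b$ holds one bit for each gate, and $p$ is a phase. Gate $j$ is {\it correct} if $b_j$ is the result of applying its operation to the bits currently held by its predecessors. Let $b'\in\{0,1\}^m$ be the part of $b$ which belongs to the outputs for $\Phi$. The rules for $\sigma$ are these.
\begin{itemize}
\item Let $p=00$. If some gate is incorrect, change the bit of the first such gate. If all gates are correct and $b$ reports that $a$ is terminal, then $(a,b,p)$ is terminal. Otherwise change $p$ to $01$.
\item Let $p=01$. If $a\ne b'$, change the first bit of $a$ at which they differ. Otherwise change $p$ to $11$.
\item If $p=11$, change $p$ to $10$. If $p=10$, change $p$ to $00$.
\end{itemize}

Changing the first incorrect gate makes it correct and does not affect the earlier gates. Thus the index of the changed bit increases strictly during phase $00$, and the same holds during phase $01$. The phases follow each other in a cycle of length four. Hence no move is undone by the next one, and $\sigma$ is a walk.

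\v
Let $b(a)$ be the list of true gate values on input $a$, and put $[a]=(a,b(a),00)$. Each phase lasts for finitely many steps, so every cycle of $\sigma$ contains a point $[a]$. This point is terminal exactly when $a$ is. Otherwise the next point of this form on its trajectory is $[\Phi(a)]$. So the cycles of $\sigma$ correspond bijectively to those of $\Phi$.

\v
Finally, sort the points according to the rule which applies, the bit which is changed, and the value of that bit. There are $O(m+k)$ classes. Each is defined by prescribing some bits, requiring certain gates to be correct or incorrect, and requiring certain bits of $a$ and $b'$ to agree or to differ. Each such condition involves at most three bits, and Lemma \ref{walk} follows.

\section{Fiber products of curves}

All our curves are fiber products over $\P^1$. We record the two elementary facts about them that we shall use. Since $h^0$ does not change under extension of the ground field, we compute it over $\C$.

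\begin{proposition}\label{product}
Let $\pi_i:A_i\to\P^1$, $1\le i\le n$, be finite morphisms of smooth projective curves whose branch loci are pairwise disjoint. Let $C$ be their fiber product, with projections $q_i:C\to A_i$ and $\pi:C\to\P^1$. Then $C$ is a smooth curve, and $\pi$ is unramified over the complement of the branch loci. Moreover, if $N_i$ is a line bundle on $A_i$, multiplication of sections gives an isomorphism
\begin{equation}\label{kunneth}
\pi_{1*}N_1\otimes\cdots\otimes\pi_{n*}N_n\ \longrightarrow\
\pi_*\big(q_1^*N_1\otimes\cdots\otimes q_n^*N_n\big).
\end{equation}
\end{proposition}

{\it Proof.} Near a given point of $\P^1$, all the maps except at most one, say $\pi_i$, are \'etale. There $q_i$ is \'etale, so $C$ is smooth. If $\pi_i$ is also \'etale, so is $\pi$.

\v
Over an affine open set ${\rm Spec}\,R$ of $\P^1$, write $A_i={\rm Spec}\,R_i$, and let $M_i$ be the $R_i$-module of sections of $N_i$. Then $C$ is the spectrum of $R_1\otimes_R\cdots\otimes_RR_n$, and both sides of (\ref{kunneth}) correspond to $M_1\otimes_R\cdots\otimes_RM_n$. This proves the proposition.

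\section{Divisors of degree $g-1$}

This section contains the proof of the second part of Theorem \ref{main}. We begin with an interpolation problem. A polynomial in $x_1,\dots,x_n$ is {\it multilinear} if it has degree at most one in each variable. Given a walk $\sigma$ on $\Sigma$, define
\begin{equation}
z(a)\ =\ \left\{
\begin{array}{ll}
a&\hbox{if $a$ is terminal,}\\
\frac12\big(a+\sigma(a)\big)&\hbox{otherwise.}
\end{array}\right.
\end{equation}
Thus $z(a)\in\{-1,0,1\}^n$ is a vertex of the cube or the midpoint of an edge.

\begin{lemma}\label{interp}
The $2^n$ points $z(a)$ are distinct. The space of multilinear polynomials which vanish at all of them has dimension equal to the number of cycles of $\sigma$.
\end{lemma}

{\it Proof.} A midpoint determines its edge, and a walk does not use an edge in both directions. This gives the first assertion.

\v
Restriction to $\Sigma$ identifies multilinear polynomials $\phi$ with arbitrary functions on $\Sigma$. The value of $\phi$ at the midpoint of an edge is the mean of its values at the two ends. Put $\tilde\phi(a)=a_1\cdots a_n\,\phi(a)$. The product $a_1\cdots a_n$ changes sign along an edge, so the equations $\phi(z(a))=0$ become
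$$
\tilde\phi(a)=0\quad\hbox{if $a$ is terminal},\qquad
\tilde\phi(a)=\tilde\phi(\sigma(a))\quad\hbox{otherwise.}
$$
A solution vanishes at the points whose trajectory terminates. On the points whose trajectory enters a given cycle it is a constant, and these constants are arbitrary. Lemma \ref{interp} is proved.

\v
Now fix $f$ and $w$, and let $\sigma$ be the walk of Lemma \ref{walk}. We shall realize the multilinear polynomials as a complete and non-special linear series on a smooth curve through the grid $\{-1,0,1\}^n$.

\v
{\bf Step 1.} We construct the curve. Let
$$
G(x,u,v)\ =\ x^3-x(u^2+v^2)-2u^2v .
$$
The plane cubic $\{G=0\}$ does not pass through $(1:0:0)$, so $(u:v)$ is a map of degree three from it to $\P^1$. The discriminant of $G$ with respect to $x$ is
$$
4\,(u^6-24u^4v^2+3u^2v^4+v^6).
$$
The polynomial $s^3-24s^2+3s+1$ changes sign on each of the intervals $(-1,0)$, $(0,1)$ and $(1,24)$. So the discriminant has six distinct zeros $u/v\in\C^\times$. A singular point of the cubic would give a multiple zero. Hence the cubic is smooth, of genus one.

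\v
Fix an integer $\lambda$ which exceeds the ratio of the absolute values of any two of these zeros. For $1\le i\le n$, let $A_i$ be the plane cubic $G(x_i,\lambda^iu,v)=0$, and let $\pi_i=(u:v)$. The branch loci of the $\pi_i$ are pairwise disjoint, and they avoid the points $u=0$ and $v=0$. Define
\begin{equation}
C\ =\ \{\,G(x_i,\lambda^iu,v)=0,\ \ 1\le i\le n\,\}\ \subset\ \P^{n+1},
\end{equation}
where the coordinates are $x_1,\dots,x_n,u,v$. The forms $u,v$ have no common zero on $C$, and $C$ is the fiber product of the $A_i$. It is smooth by Proposition \ref{product}. It is connected, being a complete intersection of positive dimension.

\v
The divisors $H_0=\{u=0\}$ and $H_\infty=\{v=0\}$ on $C$ are reduced. If we put $v=1$, then $H_0$ is the grid $\{-1,0,1\}^n$. On $H_\infty$, each ratio $x_i/u$ takes the values $0,\pm\lambda^i$.

\v
{\bf Step 2.} We construct the linear series. Consider the points $p_i=(0:1:0)$ and $r_i=(\lambda^i:1:0)$ of $A_i$, and put
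$$
N_i\ =\ \cO_{A_i}(1)\otimes\cO_{A_i}(r_i-p_i),\qquad
\cN\ =\ q_1^*N_1\otimes\cdots\otimes q_n^*N_n .
$$
Since $A_i$ has genus one and $r_i\ne p_i$, the bundle $\cO(r_i-p_i)$ has no cohomology. Therefore $(\pi_{i*}N_i)(-1)$ is a vector bundle on $\P^1$ with no cohomology, and so $\pi_{i*}N_i\simeq\cO^{3}$. Let $W_i=H^0(A_i,N_i)$. By (\ref{kunneth}), $\pi_*\cN$ is trivial, and
\begin{equation}\label{N}
H^0(C,\cN)\ =\ W_1\otimes\cdots\otimes W_n,\qquad \chi(\cN)=3^n .
\end{equation}

Let $U\subset H_\infty$ be the reduced divisor consisting of the points $x$ such that $q_i(x)=r_i$ for at least one $i$. It has degree $3^n-2^n$. Because $\pi_{i*}N_i$ is trivial, evaluation at the three points of $A_i$ over $v=0$ identifies $W_i$ with $\C^3$, once we choose bases for the fibers of $N_i$ there. The values of an element of $W_1\otimes\cdots\otimes W_n$ on $H_\infty$ are then its coordinates as a tensor. It vanishes on $U$ exactly when each coordinate with an index $r_i$ vanishes. Hence
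$$
H^0(C,\cN(-U))\ =\ \bigotimes_{i=1}^nH^0(A_i,N_i(-r_i)).
$$
But $N_i(-r_i)=\cO_{A_i}(1)(-p_i)$, whose sections are spanned by $v$ and $x_i$. Near $H_0$ we trivialize $\cN(-U)$ by the section $v^n$. We conclude that
\begin{equation}\label{multi}
H^0(C,\cN(-U))=\{\hbox{multilinear polynomials in }x_1/v,\dots,x_n/v\},
\end{equation}
and, by (\ref{N}), that $\chi(\cN(-U))=2^n$.

\v
{\bf Step 3.} Let $Z\subset H_0$ be the reduced divisor formed by the points $z(a)$, and set
\begin{equation}\label{D}
D\ =\ nH_\infty+\sum_{i=1}^n\big(q_i^*r_i-q_i^*p_i\big)-U-Z .
\end{equation}
Then $\cO(D)\simeq\cN(-U-Z)$. By Lemma \ref{interp} we have $\deg Z=2^n$. So $\chi(\cO(D))=0$, which means that $\deg D=g-1$. By (\ref{multi}) and Lemma \ref{interp}, $h^0(C,D)$ is the number of cycles of $\sigma$. This number is $f(w)$.

\v
{\bf Step 4.} It remains to write $D$ as a sum of polynomially many divisors cut out by forms of degree at most three. Every subscheme of $H_0$ or $H_\infty$ is reduced, so it is enough to describe the underlying sets.

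\v
The divisor $q_i^*p_i$ is given by $v=x_i=0$, and $q_i^*r_i$ by $v=x_i-\lambda^iu=0$. Next $U=U_1+\cdots+U_n$, where $U_i$ is given by
$$
v=0,\qquad x_i=\lambda^iu,\qquad x_j(x_j+\lambda^ju)=0\quad(j<i).
$$
Finally, $Z$ is the disjoint union of the sets $z(B)$, where $B$ runs over the elementary subsets of Lemma \ref{walk}. A condition on at most three coordinates with values $\pm1$ is equivalent to the vanishing of a multilinear polynomial in those coordinates, taken from a fixed finite list. We homogenize these polynomials with $v$.

\v
If $B$ consists of terminal points, then $z(B)$ is given by $u=0$, the equations $x_j^2=v^2$ for all $j$, and the conditions which define $B$. Suppose instead that $\sigma$ changes the $i$-th coordinate on $B$. Then $z(B)$ is given by $u=x_i=0$, the equations $x_j^2=v^2$ for $j\ne i$, and the conditions which define $B$, with the constant value of the $i$-th coordinate on $B$ substituted into them.

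\v
All coefficients have $O(n)$ digits, so the instance can be written down in polynomial time. This proves the second part of Theorem \ref{main}.

\section{The upper bound}

We turn to the first part of Theorem \ref{main}. A quantity is called {\it exponential} if it is at most $2^{p(s)}$, where $s$ is the size of the instance and $p$ is a fixed polynomial. Let $S=\Q[X_0,\dots,X_N]$. We use two known results.

\v
(a) Let $J\subset S$ be a proper homogeneous ideal generated in degrees at most $\delta$, with $\dim S/J\le2$. Then $\reg J\le(2\delta)^{cN}$ for an absolute constant $c$. This is a special case of the bounds of Caviglia and Sbarra \cite{CS}. In degrees $k\ge\reg J$, the ideal $J$ agrees with its saturation $J^{\rm sat}$, and $(S/J)_k$ is the space of all sections of $\cO(k)$ on the scheme defined by $J$. In particular, if $r\ge\reg J$, a form $F$ lies in $J^{\rm sat}$ exactly when $X_i^rF\in J$ for all $i$.

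\v
(b) The rank of a rational matrix can be computed by uniform Boolean circuits of polylogarithmic depth \cite{Mu}, and uniform circuits of polynomial depth can be evaluated in polynomial space \cite{Bo}. So if a matrix has exponential size and entries of exponential length, and any digit of any entry can be computed in polynomial space, then its rank can be computed in polynomial space.

\v
The coefficients of a form given by a circuit of polynomial size qualify as entries in (b). Indeed, the forms at the gates have exponentially many coefficients, of exponential length. After a Kronecker substitution, and with a common denominator carried along, each gate amounts to a few additions and multiplications of integers of exponential length. These have polynomial depth, and there are polynomially many gates.

\v
Let $I$ be the ideal generated by the given equations of $C$. Write $D=D_+-D_-$ according to the signs of the $a_j$. Let $J_j$ be generated by the $|a_j|$-th powers of the given equations of $D_j$. Let $J_+$ be the product of the $J_j$ with $a_j>0$, and $J_-$ the product of those with $a_j<0$. An empty product is the unit ideal. The local rings of $C$ are discrete valuation rings, so
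$$
J_\pm\,\cO_C\ =\ \cO_C(-D_\pm).
$$
Each of $J_\pm$ comes with an exponential list of generators, and each generator has a circuit of polynomial size.

\v
Let $r\geq 1$ be the bound for $\reg I$ given by (a). Choose a generator $F_0$ of $J_+$ and a variable $X_l$ such that $F_0X_l\notin I^{\rm sat}$. They can be found in polynomial space by (a) and (b), since membership in a graded piece of $I$ is a comparison of ranks. Put
$$
\Delta=F_0X_l^r,\qquad k=\deg\Delta,\qquad K=I+\Delta J_-.
$$
Let $r'$ be the bound for $\reg K$ given by (a). All of $r,k,r'$ are exponential. Define
\begin{equation}
V=\{Q\in S_k:\ X_i^{r'}FQ\in K\ \hbox{ for all $i$ and all generators $F$ of }J_+\}.
\end{equation}

\begin{lemma}\label{V}
We have $h^0(C,D)=\dim V-\dim I_k$.
\end{lemma}

{\it Proof.} The sections of $\cO(D)$ are the rational functions $\phi$ such that
$$
\phi\cdot\cO_C(-D_+)\ \subset\ \cO_C(-D_-).
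$$
By (a), a form $Q$ lies in $V$ exactly when $QJ_+\subset K^{\rm sat}$. This says that $Q/\Delta$ is such a function. Conversely, if $\phi$ is such a function, then $\phi\Delta$ is a regular section of $\cO_C(k)$, because $\Delta\in J_+$. As $k\ge\reg I$, this section is given by a form $Q$, unique modulo $I_k$. So $Q\mapsto Q/\Delta$ identifies $V/I_k$ with $H^0(C,\cO(D))$, proving the lemma.

\v
Let $\alpha$ be the matrix of the map $Q\mapsto(X_i^{r'}FQ)_{i,F}$. Let $\beta$ be the matrix whose columns are the monomial multiples of the generators of $K$, placed in each of the summands of the target. Then
$$
\dim V\ =\ \dim S_k-{\rm rank}\,(\alpha\,|\,\beta)+{\rm rank}\,\beta .
$$
The number $\dim I_k$ is a rank of the same kind. All these matrices satisfy the hypotheses of (b). This completes the proofs of Theorem \ref{main} and Corollary \ref{theta}.

\section{Curves in three-space}

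We now prove Theorem \ref{space}. For $d\ge2$, let $C\subset\P^1\times\P^1$ be the curve of bidegree $(d,d)$ whose affine equation is
\begin{equation}\label{Cd}
x^d\,(y^d+2)\ =\ 2y^d+1 .
\end{equation}
It is the fiber product of the maps $t=x^d$ and $t=(2y^d+1)/(y^d+2)$. Their branch loci are $\{0,\infty\}$ and $\{\frac12,2\}$. So $C$ is smooth by Proposition \ref{product}. It is connected because it is an ample divisor, and its genus is $(d-1)^2$. The fiber $H$ over $t=1$ is reduced, and
$$
H\ =\ \mu_d\times\mu_d,
$$
where $\mu_d$ is the group of $d$-th roots of unity. We regard a subset $E\subset H$ as the set of edges of a bipartite graph, whose vertices are two copies of $\mu_d$.

\begin{lemma}\label{graph}
The number $h^0(C,H-E)$ is the number of connected components of this graph.
\end{lemma}

{\it Proof.} For a map of degree $d$ from $\P^1$ to $\P^1$, the direct image of $\cO$ is $\cO\oplus\cO(-1)^{d-1}$, since it has $h^0=1$ and $h^1=0$. By (\ref{kunneth}), $\pi_*\cO_C(H)$ is the tensor product of two such bundles with $\cO(1)$. The product of the two negative parts contributes copies of $\cO(-1)$, which have no sections. So every section of $\cO_C(H)$ has the form
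$$
\phi\ =\ \phi_1(x)+\phi_2(y),
$$
where $\phi_1,\phi_2$ are rational functions on $\P^1$ with at most simple poles on $\mu_d$ and no other poles.

\v
The function $t-1$ is a local parameter at each point of $H$. The map $\phi\mapsto((t-1)\phi)|_H$ has the constants as its kernel. Simple poles on $\P^1$ can have arbitrary residues, so the image of this map consists of all functions of the form
$$
(\xi,\eta)\ \longmapsto\ \alpha_1(\xi)+\alpha_2(\eta).
$$
The section $\phi$ belongs to $\cO_C(H-E)$ exactly when this function vanishes on $E$. If the graph has $c$ components, the pairs $(\alpha_1,\alpha_2)$ with this property form a space of dimension $c$. Those which give the zero function on $H$ form a line. Thus $h^0(C,H-E)=1+(c-1)$, and Lemma \ref{graph} is proved.

\v
Let $\Phi$ be the map on $\{0,1\}^m$ constructed in Lemma \ref{clock}. Call two points {\it adjacent} if they are equal, if one is the image of the other under $\Phi$, or if both are terminal. The resulting graph has $f(w)+1$ components: one for each cycle, and one which contains the terminal points.

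\v
We encode bits by roots of unity, following Plaisted \cite{Pl}. Let $\ell_1,\dots,\ell_m$ be the first $m$ primes, take $d=\ell_1\cdots\ell_m$, and put
\begin{equation}\label{eps}
\epsilon_i(x)\ =\ \frac1{\ell_i}\sum_{j=0}^{\ell_i-1}x^{jd/\ell_i}.
\end{equation}
For $\xi\in\mu_d$, the value $\epsilon_i(\xi)$ is $1$ if $\xi^{d/\ell_i}=1$, and $0$ otherwise. By the Chinese remainder theorem, $\epsilon=(\epsilon_1,\dots,\epsilon_m)$ maps $\mu_d$ onto $\{0,1\}^m$. Let
$$
E=\{(\xi,\eta)\in H:\ \epsilon(\xi)\hbox{ and }\epsilon(\eta)\hbox{ are adjacent}\},\qquad Z=H-E .
$$
Every point of $\{0,1\}^m$ is adjacent to itself, so the vertices which lie over it, in both copies of $\mu_d$, belong to one component of the bipartite graph. It follows that the two graphs have the same number of components. By Lemma \ref{graph},
\begin{equation}\label{Z}
h^0(C,Z)\ =\ f(w)+1 .
\end{equation}
Two distinct points with clock zero are not adjacent, so $Z\ne0$.

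\v
It remains to give the equations. Adjacency is decided by a Boolean circuit of polynomial size, which we write with the operations NOT and AND. Replace these by $a\mapsto1-a$ and $(a,b)\mapsto ab$, and substitute $\epsilon_i(x)$ and $\epsilon_i(y)$ for the inputs. We obtain a polynomial $e(x,y)$ which equals $1$ on $E$ and $0$ on $Z$. Since $\ell_m=O(m\log m)$, the polynomials $e$, $\tau=x^d-1$ and (\ref{Cd}) have circuits which can be written down in polynomial time.

\v
Put $x=x_1/x_0$ and $y=y_1/y_0$, and homogenize, so that $\tau=x_1^d-x_0^d$. The form $\tau$ cuts out $H$ on $C$, and $x_0y_0$ has no zero on $H$. Hence $\tau=e=0$ cuts out $Z$ as a scheme. By (\ref{segre}) we obtain equations for $C$ and $Z$ in $\P^3$. This proves Theorem \ref{space}.

\section{Automorphisms of surfaces}

In this last section we deduce Corollary \ref{aut}. We keep the notation of \S 6, and consider the ruled surface
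$$
p:\ X=\P\big(\cO_C\oplus\cO_C(-Z)\big)\ \longrightarrow\ C .
$$
There is an exact sequence $0\to T_{X/C}\to T_X\to p^*T_C\to0$, and
$$
Rp_*T_{X/C}\ =\ \cO_C\oplus\cO_C(Z)\oplus\cO_C(-Z).
$$
Since $g\ge2$ and $Z$ is non-zero and effective, neither $T_C$ nor $\cO_C(-Z)$ has a non-zero section. Using (\ref{Z}) and (\ref{RR}), we find
\begin{equation}\label{T}
h^0(X,T_X)=f(w)+2,\qquad h^1(X,T_X)=f(w)+2+6(g-1).
\end{equation}
The genus $g=(d-1)^2$ can be computed in polynomial time. So we need only find short equations for $X$. For this we must know the relations between the two generators $\tau,e$ of $\cO_C(-Z)$.

\begin{lemma}\label{syzygy}
One can compute in polynomial time circuits for bihomogeneous forms $e'$ and $\kappa'$ such that $e'e=\kappa'\tau$ on $C$, and such that $e'$ has no zero on $Z$.
\end{lemma}

{\it Proof.} We work first in the affine coordinates $x,y$. For each polynomial $a$ which corresponds to an input or a gate of the Boolean circuit of \S 6, we construct a polynomial $\kappa_a$ such that $a^2-a=\tau\kappa_a$ on $C$.

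\v
By (\ref{eps}), $\epsilon_i(x)^2-\epsilon_i(x)$ is a polynomial of degree less than $2\ell_i$ in $s=x^{d/\ell_i}$. It vanishes at the $\ell_i$-th roots of unity, so it is divisible by $s^{\ell_i}-1=\tau$. The quotient can be computed in polynomial time. The same argument applies to $\epsilon_i(y)$, because (\ref{Cd}) gives $y^d-1=\tau\,(y^d+2)$ on $C$. At the gates we put
$$
\kappa_{1-a}=\kappa_a,\qquad \kappa_{ab}=a^2\kappa_b+b\,\kappa_a .
$$
This adds a bounded number of operations per gate. At the output we obtain $(e-1)e=\kappa_e\tau$ on the affine part of $C$.

\v
Now homogenize $e-1$ and $\kappa_e$, and multiply them by monomials in $x_0,y_0$ so that the two sides have the same bidegree. Call the results $e'$ and $\kappa'$. The identity holds on a dense open subset of $C$, and hence on $C$. On $Z$ we have $e-1=-1$ and $x_0y_0\ne0$. This proves the lemma.

\v
Locally on $C$, the relations between $\tau$ and $e$ form a line subbundle of $\cO_C^2$. It is generated by any relation one of whose coefficients is a unit. Thus it is generated by
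\begin{equation}\label{rel}
e\cdot\tau-\tau\cdot e=0\quad\hbox{away from }Z,\qquad
\kappa'\cdot\tau-e'\cdot e=0\quad\hbox{near }Z .
\end{equation}

Choose a bidegree $\gamma$ which is at least that of $\tau$ and of $e$ in each component. Let
$$
\cE\ =\ \big(\cO_C\oplus\cO_C(-Z)\big)\otimes\cO_C(\gamma).
$$
For each $(i,j)\in\{0,1\}^2$, multiply each of $(1,0)$, $(0,\tau)$ and $(0,e)$ by the monomial in $x_i,y_j$ which raises its bidegree to $\gamma$. The resulting three sections generate $\cE$ on the open set $x_iy_j\ne0$. All twelve sections together give a closed embedding of $X=\P(\cE)$ in $C\times\P^{11}$, where $\P(\cE)$ denotes the bundle of rank one quotients. The image is cut out by the linear relations among the sections.

\v
We list enough of these relations. Two multiples $\mu s$ and $\mu's$ of the same generator $s$ satisfy $\mu'(\mu s)=\mu(\mu's)$. In addition, for each $(i,j)$, the two identities in (\ref{rel}) hold on all of $C$, and after multiplication by suitable powers of $x_i,y_j$ they become relations between the sections indexed by $(i,j)$. On the open set $x_iy_j\ne0$, the relations of the first kind express all twelve sections in terms of the three indexed by $(i,j)$. Those of the second kind generate the relations among these three.

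\v
Together with the equation of $C$, this bounded number of equations cuts out $X$ in $\P^1\times\P^1\times\P^{11}$ as a scheme. Each has a circuit which can be computed in polynomial time. Applying (\ref{segre}) twice, we obtain equations for $X$ in $\P^{47}$. In view of (\ref{T}), Corollary \ref{aut} is proved.

\begin{thebibliography}{99}

\bibitem{AGOS} R. Andrews, A. Garg, R. Oliveira and \'E. Schost, ``Some algebraic and geometric computations in CH via Chow forms'', arXiv:2611.05289.

\bibitem{AGS} R. Andrews, A. Garg and \'E. Schost, ``Hilbert's Nullstellensatz is in the counting hierarchy'', FOCS 2026.

\bibitem{Ba} E. Bach, ``Sheaf cohomology is $\#$P-hard'', J. Symbolic Comput. {\bf 27} (1999), 429--433.

\bibitem{Bo} A. Borodin, ``On relating time and space to size and depth'', SIAM J. Comput. {\bf 6} (1977), 733--744.

\bibitem{BL} P. B\"urgisser and M. Lotz, ``The complexity of computing the Hilbert polynomial of smooth equidimensional complex projective varieties'', Found. Comput. Math. {\bf 7} (2007).

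\bibitem{CS} G. Caviglia and E. Sbarra, ``Characteristic-free bounds for the Castelnuovo-Mumford regularity'', Compositio Math. {\bf 141} (2005), 1365--1373.

\bibitem{GKP} B. Grenet, P. Koiran and N. Portier, ``On the complexity of the multivariate resultant'', J. Complexity {\bf 29} (2013), 142--157.

\bibitem{He} F. Hess, ``Computing Riemann-Roch spaces in algebraic function fields and related topics'', J. Symbolic Comput. {\bf 33} (2002), 425--445.

\bibitem{HI} M.-D. Huang and D. Ierardi, ``Efficient algorithms for the Riemann-Roch problem and for addition in the Jacobian of a curve'', J. Symbolic Comput. {\bf 18} (1994), 519--539.

\bibitem{KM} F. Knudsen and D. Mumford, ``The projectivity of the moduli space of stable curves I: Preliminaries on `det' and `Div'\,'', Math. Scand. {\bf 39} (1976), 19--55.

\bibitem{Mu} K. Mulmuley, ``A fast parallel algorithm to compute the rank of a matrix over an arbitrary field'', Combinatorica {\bf 7} (1987), 101--104.

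\bibitem{PSW} R. Pellikaan, B.-Z. Shen and G.J.M. van Wee, ``Which linear codes are algebraic-geometric?'', IEEE Trans. Inform. Theory {\bf 37} (1991), 583--602.

\bibitem{Pl} D.A. Plaisted, ``New NP-hard and NP-complete polynomial and integer divisibility problems'', Theoret. Comput. Sci. {\bf 31} (1984), 125--138.

\bibitem{S07} P. Scheiblechner, ``On the complexity of deciding connectedness and computing Betti numbers of a complex algebraic variety'', J. Complexity {\bf 23} (2007), 359--379.

\bibitem{S12} P. Scheiblechner, ``Castelnuovo-Mumford regularity and computing the de Rham cohomology of smooth projective varieties'', Found. Comput. Math. {\bf 12} (2012), 541--571.

\end{thebibliography}

\end{document}
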